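\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\F}{\mathbb F}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title[The semigroup of a horizontal half-space]{The semigroup of a horizontal half-space in Carnot groups: algebraicity and pathologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sets with a given constant normal in a Carnot group are built from translates of one canonical cone, the semigroup $S$ generated by a horizontal half-space. We determine when $S$ has an algebraic description in free groups, and how badly such a description can fail. First, $S$ is semialgebraic in every Carnot group of step at most $3$. In the free groups of step $3$ it is given by one matrix inequality. Second, $S$ is not even subanalytic in any free Carnot group of step at least $4$. Third, from step $7$ on, $S$ has a boundary point at which no blowup is a cone. Finally, in a single free group of rank $2$ and large step, every compact subset of a given cube is a projection of an algebraic slice of $\bar S$, and it is undecidable whether a polynomial is positive on $\bar S$.
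\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Blowing up a set of finite perimeter in a Carnot group at a point of its reduced boundary produces sets with constant horizontal normal. In step $2$ these are vertical half-spaces \cite{FSSC}. In higher step they need not be, although after the partial result of \cite{AKL} Verzellesi \cite{Ve} has shown that other blowups occur only at a perimeter-negligible set of points.

Bellettini and Le Donne \cite{BL} reduced the description of all constant-normal sets to that of one set. Up to null sets, they are the unions of left translates of the semigroup $S$ generated by a horizontal half-space. This semigroup also supplies the cones in the covering theorem of \cite{DLMV}, and the groups in which it fills a half-space are studied in \cite{LM}. In \cite{BL} the geometry of $S$ is singled out as the basic problem, and $S$ is computed in the free group of rank $2$ and step $3$. There it is bounded by an explicit algebraic hypersurface. The irregular examples of \cite{BL} come from translating a regular cone along an irregular set, so one could hope that $S$ itself is always regular.

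We show that this hope is justified up to step $3$ and no further. Write $\F_{m,s}$ for the free Carnot group of rank $m\geq2$ and step $s$.

\begin{theorem}\label{main}
Let $S$ be the semigroup generated by a closed horizontal half-space $W$ in a Carnot group $\G$.
\begin{enumerate}
\item If $\G$ has step at most $3$, then $S=(\exp W)^k$ for some $k$, and $S$ is semialgebraic.
\item If $\G=\F_{m,s}$ with $s\geq4$, then neither $S$ nor $\bar S$ is subanalytic, and no $(\exp W)^k$ is dense in $S$.
\item If $\G=\F_{m,s}$ with $s\geq7$, then there is a point of $\partial S$ at which no tangent of $S$ is a cone. In particular, the tangent at this point is not unique.
\end{enumerate}
\end{theorem}

Part (1) comes with a formula for $S$ in $\F_{m,3}$ (Theorem~\ref{step3}). We also give a formula in $\F_{2,4}$, which involves logarithms (Theorem~\ref{step4}). The next result shows that in large step the semigroup is as complicated as an arbitrary compact set.

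\begin{theorem}\label{universal}
For every $d\geq1$ there is $s_0$ such that the following hold in $\G=\F_{m,s}$ for all $m\geq2$ and $s\geq s_0$.
\begin{enumerate}
\item There are polynomial maps $\Phi,\Psi:\G\to\R$ and $\pi:\G\to\R^d$ such that every compact set $K\subseteq[0,1]^d$ has the form
\[
K=\pi\bigl(\bar S\cap\{\Phi=0,\ \Psi=\alpha\}\bigr)
\]
for some $\alpha\in[0,1]$. The equality remains true if $\bar S$ is intersected with a suitable compact set independent of $K$.
\item No algorithm decides whether a given polynomial with rational coefficients is positive on $\bar S$.
\end{enumerate}
\end{theorem}

Let us fix the terminology. We denote by $V_1$ the first layer of $\G$ and by $\delta_r$ the dilations. A \emph{horizontal half-space} is a closed half-space $W\subset V_1$ with $0\in\partial W$, and
\[
S=\bigcup_{k\geq1}(\exp W)^k .
\]
The words polynomial, semialgebraic and subanalytic refer to exponential coordinates. In a free group we use a basis made of brackets of generators adapted to $W$. A \emph{tangent} of $S$ at $p$ is an $L^1_{\rm loc}$-limit of the sets $\delta_{1/r_j}(p^{-1}S)$ for some sequence $r_j\to0$. Tangents exist, by the perimeter bounds of \cite[Section 3]{BL} and compactness. A tangent is a \emph{cone} if every dilation preserves it up to a null set.

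The proofs rest on one observation. A point of $S$ is the endpoint of a path along which one horizontal coordinate is nondecreasing. That coordinate can serve as time, and integrals in time of polynomial expressions are polynomial functions on the free group. In step $3$ these integrals form a Gram matrix. In step $4$ one of them carries a variable weight, which produces a logarithm. In higher step one can integrate the square of a differential equation, and the vanishing of that integral forces the path to solve the equation.

Several of these ideas have a history. Fuller's problem \cite{Fu} is the classical example of an extremal that oscillates self-similarly. \L ojasiewicz and Sussmann \cite{LS} gave control systems whose reachable sets are not subanalytic. Hakavuori \cite{Ha} realized trajectories of polynomial vector fields as abnormal curves in Carnot groups. The simulation of machines by piecewise affine maps goes back to \cite{Mo,KCG}. Explicit attainable sets for other control sets in small nilpotent groups appear in \cite{AV,ALS,Po}. What is new here is that the pathologies occur for the one control set, a half-space, that governs constant-normal sets, together with the exact step at which they begin.

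Our results concern the shape of $S$ and do not improve the almost-everywhere theorem of \cite{Ve}. We also leave two questions open. We do not know whether $7$ is the least possible step in Theorem~\ref{main}(3), nor whether $S$ can fail to have locally finite Euclidean perimeter.

\section{Admissible paths and polynomial functions}

\subsection{The semigroup}
By \cite[Section 2]{BL}, the set $S$ is dilation invariant and has nonempty interior. Hence the identity lies in the closure of $\Int(S)$. Moreover,
\begin{equation}\label{ideal}
\bar S\cdot\Int(S)\subseteq S .
\end{equation}
Indeed, if $g\in\bar S$ and $h\in\Int(S)$, then $g'^{-1}gh\in S$ for every $g'\in S$ close enough to $g$.

Choose a basis $X,Y_1,\dots,Y_{m-1}$ of $V_1$ such that the $Y_i$ span $V:=\partial W$ and $X\in W$. Let $t,y_1,\dots,y_{m-1}$ be the corresponding horizontal coordinates on $\G$. We write $T(g)$ for the value of $t$ at $g$.

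A \emph{path} is a finite concatenation of horizontal segments starting at the identity. It is \emph{admissible} if $t$ is nondecreasing along it. Thus $S$ is the set of endpoints of admissible paths.

Consider an admissible path whose endpoint has $T>0$. Away from finitely many times, $y=(y_1,\dots,y_{m-1})$ is a function of $t\in[0,T]$. We call this function the \emph{profile} of the path. It is piecewise affine, and its jumps correspond to segments with direction in $V$. Conversely, every piecewise affine function, continuous or not, is the profile of an admissible path.

If $g_k\in S$ converge to a point with $T=1$, then so do the points $\delta_{1/T(g_k)}g_k\in S$. So points of $\bar S\cap\{T=1\}$ can be approximated using profiles defined on $[0,1]$.

\subsection{Integrals along paths}
A \emph{functional} is a function of a path obtained from constants and from $t,y_i$ by sums, products, and the operation $f\mapsto\int f\,dt$. In the last operation $f$ is evaluated on the initial pieces of the path. We give weight $0$ to constants and weight $1$ to $t$ and $y_i$. Weights add under products, increase by $1$ under integration, and the weight of a sum is the largest weight of its terms.

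\begin{lemma}\label{chen}
In $\F_{m,s}$, a functional of weight at most $s$ depends only on the endpoint of the path, and is a polynomial function of it. The coefficients are rational if the constants involved are. As a function on the group, $I=\int f\,dt$ satisfies
\[
XI=f,\qquad Y_iI=0 .
\]
\end{lemma}

\begin{proof}
By the shuffle formula \cite{Re}, a product of iterated integrals of lengths $a$ and $b$ is a sum of iterated integrals of length $a+b$. By induction, a functional of weight at most $s$ is therefore a linear combination of iterated integrals of $(t,y)$ of length at most $s$.

Realize $\F_{m,s}$ inside the tensor algebra of $V_1$ truncated at degree $s$. By Chen's formula \cite{Ch}, the iterated integrals of a path with increments $w_1,\dots,w_k$ are the coefficients of $\exp(w_1)\cdots\exp(w_k)$, which is its endpoint. These coefficients are rational polynomials in exponential coordinates. The last assertion follows by appending a short segment to the path.
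\end{proof}

\section{Carnot groups of step at most 3}

In $\F_{m,3}$ consider the polynomial maps
\[
\ell_0=\int y\,dt,\qquad \ell_1=\int ty\,dt,\qquad q=\int yy^{\top}dt,
\]
and the symmetric matrix
\[
M=\begin{pmatrix}T&T^2/2&\ell_0^\top\\ T^2/2&T^3/3&\ell_1^\top\\ \ell_0&\ell_1&q\end{pmatrix}.
\]
Let $H$ be the subgroup generated by $\exp(V)$.

\begin{theorem}\label{step3}
In $\F_{m,3}$ we have
\[
S=H\cup\{T>0,\ M\text{ is positive semidefinite}\}.
\]
Moreover, $S=(\exp W)^k$ for some $k$ depending only on $m$.
\end{theorem}

\begin{proof}
An admissible path with $T=0$ uses only directions in $V$, so $S\cap\{T=0\}=H$. If $T>0$, then $M$ is the Gram matrix of the functions $1,t,y_1,\dots,y_{m-1}$ in $L^2(0,T)$. This proves one inclusion.

For the other one, we first identify data that determine the endpoint of an arbitrary path. Since the group is free, it is a semidirect product $N\rtimes H$, where the Lie algebra of $N$ is the ideal generated by $X$. Write the path as $nh$ with $n\in N$ and $h\in H$. Then $n^{-1}\dot n=\dot t\,\Ad_hX$. Identify $y$ with $\sum y_iY_i$, and let $z\in[V,V]$ be the second-layer component of $\log h$. We have
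\[
\Ad_hX=X+[y,X]+\tfrac12[y,[y,X]]+[z,X].
\]
The group $N$ has step $2$. Integrating, we find that at the endpoint
\[
\log n=TX+[\ell_0,X]+\tfrac12\sum_{i,j}q_{ij}[Y_i,[Y_j,X]]+[\zeta,X]+\tfrac12[X,[2\ell_1-T\ell_0,X]],
\]
where $\zeta=\int z\,dt$. So the endpoint is determined by $T,\ell_0,\ell_1,q,\zeta$ and the final value of $h$.

Now let $g$ satisfy $T(g)>0$ and $M(g)\geq0$. Join the identity to $g$ by any path, and record its data. We construct an admissible path with the same data.

Let $\bar y:[0,T]\to\R^{m-1}$ be the affine function with $\int\bar y=\ell_0$ and $\int t\bar y=\ell_1$. The matrix $q-\int\bar y\bar y^\top$ is a Schur complement of $M$, so it is positive semidefinite. Write it as $\sum_{i=1}^{m-1}\xi_i\xi_i^\top$ with $\xi_i\in\R^{m-1}$.

Divide $[0,T]$ into $m+1$ equal intervals. Among the functions constant on each interval, choose orthonormal $\varphi_1,\dots,\varphi_{m-1}$ that are orthogonal to $1$ and $t$. Then the profile
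\[
y=\bar y+\sum_i\xi_i\varphi_i
\]
has the prescribed $\ell_0,\ell_1,q$. It is realized by an admissible path with at most $2(m+1)$ segments.

For $z_0\in[V,V]$, precede this path by a path in $H$ ending at $\exp(z_0)$. This leaves the profile unchanged and adds $Tz_0$ to $\zeta$. Hence we can match $\zeta$. A final piece of path in $H$ matches $h$.

Every element of $H$ is a product of boundedly many elements of $\exp(V)$, by \cite[Lemma 1.40]{FS}. So the number of segments is bounded in terms of $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
The case of rank $1$ is trivial. Otherwise, $\G$ is the image of some $\F_{m,3}$ under a homomorphism that is the identity on $V_1$. This homomorphism maps semigroup onto semigroup, so $S=(\exp W)^k$. The latter set is a polynomial image of $W^k$, hence semialgebraic by the Tarski--Seidenberg theorem.
\end{proof}

\begin{corollary}
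In step at most $3$, the semigroup $S$ has locally finite Euclidean perimeter, and it has a unique tangent at every point.
\end{corollary}

\begin{proof}
Semialgebraic sets have locally finite perimeter. For fixed $p$ and $g$, the set $\{r>0:p\,\delta_rg\in S\}$ is a finite union of points and intervals. So the characteristic functions of $\delta_{1/r}(p^{-1}S)$ converge pointwise as $r\to0$, and hence in $L^1_{\rm loc}$.
\end{proof}

\begin{remark}
For $m=2$, put $x_2=T$, $x_3=-\ell_0$, $x_4=q/2$ and $x_5=\ell_1$. Then
\[
\det M=\frac{x_2}{6}\bigl(x_2^3x_4-2x_2^2x_3^2-6x_2x_3x_5-6x_5^2\bigr),
\]
and we recover the polynomial of \cite[Section 5]{BL}. Theorem~\ref{step3} shows that its whole zero set in $\{x_2>0\}$ belongs to $S$. This is more than the part listed in the 2019 preprint version of \cite{BL}.
\end{remark}

\section{Free Carnot groups of step at least 4}

From now on $\G=\F_{m,s}$, and we write $y=y_1$ and $Y=Y_1$. For $k\geq1$ and $j+k<s$, Lemma~\ref{chen} gives polynomial functions
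\[
m_{jk}=\int t^jy^k\,dt .
\]

\subsection{Lack of subanalyticity}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
For $w>0$, the Cauchy--Schwarz inequality gives
\[
m_{01}^2\leq\frac{\log(1+wT)}{w}\,(m_{02}+w\,m_{12})
\]
on $S$, and hence on $\bar S$. Step functions approximating a multiple of $1/(1+wt)$ show that this is sharp. Therefore, both for $E=S$ and for $E=\bar S$,
\begin{equation}\label{log}
\inf\{m_{02}(g)+w\,m_{12}(g):\ g\in E,\ T(g)=m_{01}(g)=1\}=\frac{w}{\log(1+w)} .
\end{equation}

Suppose that $E$ is subanalytic. It is the union of the dilates of its intersection with a Euclidean ball, so it is globally subanalytic. Then the left-hand side of \eqref{log} is a globally subanalytic function of $w$. A positive function of this kind is asymptotic at infinity to $cw^a$ with $c>0$ and $a\in\mathbb Q$, by \cite{vdD}. This contradicts \eqref{log}.

Finally, the closure of $(\exp W)^k$ is semialgebraic, so it differs from $\bar S$.
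\end{proof}

\subsection{The semigroup in rank 2 and step 4}
The functions
\[
T,\ y,\ m_{01},\ m_{11},\ m_{21},\ m_{02},\ m_{12},\ m_{03}
\]
are global coordinates on $\F_{2,4}$. To see this, note that they send $X$ and $Y$ to the vector fields $\partial_t+\sum t^jy^k\partial_{m_{jk}}$ and $\partial_y$ on $\R^8$. These fields are complete and bracket generating. So the eight functions form the orbit map of a transitive action on $\R^8$. Since $\dim\F_{2,4}=8$, this map is a covering, hence a diffeomorphism.

Put
\[
\ell=(m_{01},m_{11},m_{21})^\top,\qquad a=m_{02}-m_{12},\qquad b=m_{12}.
\]
For $\alpha,\beta>0$ define the positive definite matrix
\[
A(\alpha,\beta)=\left(\int_0^1\frac{t^{i+j}}{\alpha(1-t)+\beta t}\,dt\right)_{0\leq i,j\leq2}.
\]
Up to a dilation, the next result describes $\bar S\cap\{T>0\}$.

\begin{theorem}\label{step4}
A point of $\F_{2,4}$ with $T=1$ belongs to $\bar S$ if and only if
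\begin{equation}\label{dual}
\alpha a+\beta b\geq\ell^\top A(\alpha,\beta)^{-1}\ell\qquad\text{for all }\alpha,\beta>0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $\omega(t)=\alpha(1-t)+\beta t$. Among the functions $y\in L^2(0,1)$ whose first three moments are $\ell$, the integral $\int\omega y^2$ is minimized by a quadratic polynomial divided by $\omega$. The minimum is the right-hand side of \eqref{dual}. This proves necessity.

For sufficiency, let $C_\ell$ be the set of pairs $(a,b)$ for which some $y\in L^2(0,1)$ with moments $\ell$ satisfies
\[
\int(1-t)y^2\leq a,\qquad\int ty^2\leq b .
\]
This set is convex, and it is closed by weak compactness. It lies in the first quadrant and is stable under increasing $a$ and $b$. Hence any point outside $C_\ell$ is strictly separated from it by a linear form $\alpha a+\beta b$ with $\alpha,\beta\geq0$. A small perturbation makes $\alpha,\beta>0$. Thus \eqref{dual} implies $(a,b)\in C_\ell$.

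Take a corresponding $y$, and let $a_0\leq a$ and $b_0\leq b$ be the values of the two integrals. Approximate $y$ in $L^2$ by a step function. Replace this step function by $\sqrt{(a-a_0)/\eta}$ on $[0,\eta]$ and by $\sqrt{(b-b_0)/\eta}$ on $[1-\eta,1]$. For small $\eta$, the resulting values of $\ell,a,b$ are as close as we wish to the prescribed ones.

Let $\Delta$ be the remaining discrepancy in $m_{03}$. Replace the function by the real cube root of $\Delta/\eta'$ on $[\frac12,\frac12+\eta']$. As $\eta'\to0$, this corrects $m_{03}$ up to $o(1)$ and changes $\ell,a,b$ by $o(1)$. A last segment in the direction $\pm Y$ adjusts the coordinate $y$.
\end{proof}

\section{Examples with pathologies}

\subsection{A point without conical tangents}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Since $s\geq7$, Lemma~\ref{chen} gives polynomial functions
\[
\tau=1-T,\qquad u=-3+\int y\,dt,\qquad v=1+\int u\,dt,
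\]
\[
F=\tau^2y+5\tau u+10v,\qquad P=\int F^2\,dt .
\]

\emph{Step 1: an inequality on $S$.} Along an admissible path, regard $v$ as a function of $\tau$. Then $u=-v'$ and $y=v''$, so that
\[
\tau^2v''-5\tau v'+10v=F,\qquad v(1)=1,\quad v'(1)=3 .
\]
For $F=0$ the solution is $v_*(\tau)=\tau^3\cos\log\tau$. In general, variation of constants gives, for $0<\tau<1$,
\[
v(\tau)-v_*(\tau)=\tau^3\int_\tau^1\sin\Bigl(\log\frac{\sigma}{\tau}\Bigr)\frac{F(\sigma)}{\sigma^4}\,d\sigma .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{ineq}
7\tau\,(v-\tau^3\cos\log\tau)^2\leq P\qquad\text{on }S\cap\{0<\tau<1\}.
\end{equation}

\emph{Step 2: the point.} The function
\[
y_*=v_*''=5\tau(\cos\log\tau-\sin\log\tau)
\]
is Lipschitz on $[0,1]$. Let $\gamma:[0,1]\to\G$ be the horizontal curve with $\gamma(0)=\exp(5Y)$ and horizontal projection $tX+y_*(1-t)Y$. Polygonal approximation shows that $\gamma$ lies in $\bar S$. Along $\gamma$ we have $v=v_*$ and $P=0$. Hence $\tau,y,u,v,P$ all vanish at $p:=\gamma(1)$.

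For each of these functions $f$, put $\hat f(g)=f(pg)$. The functions $\hat f$ vanish at the identity, and they obey the same left-invariant differentiation rules as the functions $f$. Integrating these rules along a path and along its dilates shows that $\hat\tau,\hat y,\hat u,\hat v,\hat P$ are homogeneous of degrees $1,1,2,3,7$. Set $S_r=\delta_{1/r}(p^{-1}S)$. Then \eqref{ineq} becomes
\begin{equation}\label{ineq2}
7\hat\tau\,\bigl(\hat v-\hat\tau^3\cos(\log r+\log\hat\tau)\bigr)^2\leq\hat P\qquad\text{on }S_r\cap\{0<r\hat\tau<1\}.
\end{equation}

Let $q=p^{-1}\gamma(0)$, so that
\[
\hat\tau(q)=\hat v(q)=1,\qquad\hat P(q)=0 .
\]
Put $\rho_k=e^{-2\pi k}$. Since $y_*(\rho_k\tau)=\rho_ky_*(\tau)$, we have $p^{-1}\gamma(1-\rho_k)=\delta_{\rho_k}q$. By \eqref{ideal},
\begin{equation}\label{inside}
\delta_{\rho_k/r}(q)\Int(S)\subseteq S_r\qquad\text{for all }r>0\text{ and }k\geq0 .
\end{equation}

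\emph{Step 3: the tangents.} Let $E$ be the limit of $S_{r_j}$ for some $r_j\to0$. Passing to a subsequence, assume that $\log r_j\to\theta$ modulo $2\pi$. By \eqref{inside}, the set $E$ contains almost all of $\delta_{e^{-\theta}}(q)\Int(S)$. So $\delta_{e^\pi}E$ contains almost all of $q'\Int(S)$, where
\[
q'=\delta_\mu q,\qquad\mu=e^{\pi-\theta}.
\]

On the other hand, $\hat\tau(q')=\mu$, $\hat v(q')=\mu^3$, $\hat P(q')=0$ and $\cos(\theta+\log\mu)=-1$. Thus the inequality in \eqref{ineq2} fails at $q'$ when $\log r$ is replaced by $\theta$. By continuity, some neighborhood $U$ of $q'$ is disjoint from $S_{r_j}$ for all large $j$. Hence $E\cap U$ is null.

The set $U\cap q'\Int(S)$ is open and nonempty. It follows that $E$ and $\delta_{e^\pi}E$ differ by a set of positive measure, so $E$ is not a cone.

The same argument shows that $p\notin\Int(S)$, so $p\in\partial S$. Finally, dilates of tangents are tangents, so a unique tangent would be a cone.
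\end{proof}

\subsection{Discrete dynamics inside the semigroup}
By a \emph{relation} we mean a compact set $\mathcal R\subset\R^n\times\R^n$ that is a finite union of sets, each defined by finitely many non-strict polynomial inequalities with rational coefficients. A \emph{chain} is an infinite sequence $z_0,z_1,\dots$ with $(z_k,z_{k+1})\in\mathcal R$ for all $k$. Let $Z(\mathcal R)$ be the set of initial points of chains.

\begin{proposition}\label{chains}
For every relation $\mathcal R$ there is $s_0$ with the following property. In $\G=\F_{m,s}$, for $m\geq2$ and $s\geq s_0$, there are rational polynomial maps $\Phi_0:\G\to[0,\infty)$ and $\Pi:\G\to\R^n$, and a compact set $B\subset\G$, such that
\[
Z(\mathcal R)=\Pi(\bar S\cap\{\Phi_0=0\})=\Pi(\bar S\cap B\cap\{\Phi_0=0\}).
\]
\end{proposition}

\begin{proof}
Write $\mathcal R=\bigcup_i\bigcap_j\{g_{ij}\geq0\}$. Repeating inequalities, we may assume that $j$ has the same range for every $i$. Put
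\[
G(z,z',w)=\prod_i\sum_j\bigl(g_{ij}(z,z')-w_j^2\bigr)^2 .
\]
Then $(z,z')\in\mathcal R$ if and only if $G(z,z',w)=0$ for some $w$. Such a $w$ can be chosen in a fixed bounded set.

\emph{Step 1: a system in continuous time.} Consider functions $c,d,a,b,w,q_1,\dots,q_4$ of $\sigma\in[0,\infty)$, where $a$ and $b$ take values in $\R^n$. Dots denote derivatives in $\sigma$. We impose
\begin{equation}\label{system}
\begin{gathered}
\dot c=-d,\qquad\dot d=c,\qquad(c^3+q_1^2)\,\dot a=0,\qquad(-c^3+q_2^2)\,\dot b=0,\\
\bigl((2d-1)^3+q_3^2\bigr)G(a,b,w)=0,\qquad\bigl((-2d-1)^3+q_4^2\bigr)(a-b)=0,
\end{gathered}
\end{equation}
together with $(c,d)(0)=(1,0)$.

Take a solution with $c,d,a,b$ of class $C^1$. Then $c=\cos\sigma$ and $d=\sin\sigma$. The function $a$ is constant on each interval where $\cos\sigma>0$, and $b$ is constant on each interval where $\cos\sigma<0$. Moreover, $(a,b)\in\mathcal R$ when $\sin\sigma=1$, and $a=b$ when $\sin\sigma=-1$. Therefore $z_k=a(2\pi k)$ is a chain.

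Conversely, let $(z_k)$ be a chain, and choose bounded $w_k$ with $G(z_k,z_{k+1},w_k)=0$. Put $w_{-1}=w_0$. Using one fixed smooth transition function, define $a,b,w$ as follows.
\begin{itemize}
\item On $|\sigma-2\pi k|\leq\pi/12$, the pair $(b,w)$ moves from $(z_k,w_{k-1})$ to $(z_{k+1},w_k)$.
\item On $|\sigma-2\pi k-\pi|\leq\pi/12$, the function $a$ moves from $z_k$ to $z_{k+1}$.
\item Elsewhere these functions are locally constant.
\end{itemize}
We restrict them to $\sigma\geq0$, so that $a(0)=z_0$. For $\lambda_1,\dots,\lambda_4$ equal to $c,\,-c,\,2d-1,\,-2d-1$, put
\[
q_i=\max(-\lambda_i,0)^{3/2}.
\]
Then $\lambda_i^3+q_i^2$ vanishes wherever $\lambda_i\leq0$, and \eqref{system} holds. The functions $c,d,a,b$, their first derivatives, and $w,q_i$ are bounded and Lipschitz, with bounds depending only on $\mathcal R$.

\emph{Step 2: compressing time.} Put $t=e^{-\sigma}$ and $\chi=(c,d,a,b)$. Define
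\[
U(t)=t^2\chi(\sigma),\qquad v(t)=\bigl(U'(t),\,t\,w(\sigma),\,t\,q(\sigma)\bigr)\in\R^r,\qquad u(t)=\int_0^tv .
\]
For the solutions constructed in Step 1, the function $v$ has the form $t\varphi(-\log t)$ with $\varphi$ bounded and Lipschitz. So $v(0)=0$, and $v$ is $L$-Lipschitz on $[0,1]$ with $L=L(\mathcal R)$. Also, $U$ is the first block of components of $u$.

We have $\chi=U/t^2$ and $\dot\chi=2U/t^2-U'/t$. Substitute these expressions in \eqref{system}, clear the denominators, and add the squares of the equations. The result is a single equation
\[
Q(t,v,u)=0,
\]
where $Q\geq0$ is a rational polynomial. Write $U=(C,D,A,A')$ for the blocks corresponding to $(c,d,a,b)$. By Step 1 we have the following two facts.
\begin{enumerate}
\item[(i)] Let $v$ be continuous on $[0,1]$ and $u=\int_0^tv$. If $Q(t,v,u)\equiv0$ and $(C,D)(1)=(1,0)$, then $A(1)\in Z(\mathcal R)$.
\item[(ii)] Every point of $Z(\mathcal R)$ arises in this way from an $L$-Lipschitz $v$ with $v(0)=0$.
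\end{enumerate}

\emph{Step 3: one profile drives all the components.} Consider the functionals
\[
v_j=\int y^{2j-1}dt,\qquad u_j=\int v_j\,dt\qquad(1\leq j\leq r),
\]
\[
P=\int Q(t,v,u)\,dt,\qquad\mathcal E=\int y^{4r-2}dt .
\]
Let $s_0$ be the largest of their weights. For $s\geq s_0$ they are polynomials on $\G$. With $C,D,A$ the blocks of $u$ as above, set
\[
\Phi_0=(T-1)^2+P^2+(C-1)^2+D^2,\qquad\Pi=A .
\]

Let $p\in\bar S$ satisfy $\Phi_0(p)=0$. Choose $p_k\in S$ converging to $p$ with $T(p_k)=1$. Let $y^k$ be the first components of the corresponding profiles, and let $v^k,u^k$ be the associated functions of $t$.

Since $\mathcal E(p_k)\to\mathcal E(p)$, the integrals $\int(y^k)^{4r-2}$ are bounded. Hence the $v^k$ are bounded in $W^{1,2}(0,1)$. Along a subsequence, $v^k\to v$ and $u^k\to u=\int_0^tv$ uniformly. Then
\[
\int_0^1Q(t,v,u)\,dt=\lim P(p_k)=0 .
\]
So $Q(t,v,u)\equiv0$, and (i) gives $\Pi(p)\in Z(\mathcal R)$.

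For the converse, consider the curve
\[
\kappa(y)=(y,y^3,\dots,y^{2r-1}).
\]
The set $\kappa([-1,1])$ is symmetric and spans $\R^r$, so its convex hull is a neighborhood of the origin. Replacing $y$ by $Ry$, with $R\geq1$, multiplies each coordinate by a factor at least $R$. Hence we can fix $R$ such that the convex hull of $\kappa([-R,R])$ contains the ball of radius $L$.

Let $z_0\in Z(\mathcal R)$, and take $v$ as in (ii). Divide $[0,1]$ into $k$ equal intervals. On each of them, the mean of $v'$ is a convex combination of points of $\kappa([-R,R])$. So there is a step function $y^k$ with $|y^k|\leq R$ such that $\int_0^t\kappa(y^k)$ agrees with $v$ at the division points. These integrals converge to $v$ uniformly.

If $y^k$ takes the values $\eta_i$ on consecutive intervals of lengths $\tau_i$, it is the profile of an admissible path ending at
\[
p_k=\prod_i\exp(\eta_iY)\exp(\tau_iX)\exp(-\eta_iY)=\prod_i\exp\bigl(\tau_i\Ad_{\exp(\eta_iY)}X\bigr).
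\]
Since $|\eta_i|\leq R$ and $\sum\tau_i=1$, all the $p_k$ lie in a closed ball $B$ of a left-invariant Riemannian metric. This ball does not depend on $z_0$. Any limit point $p$ of $(p_k)$ lies in $\bar S\cap B$ and satisfies $\Phi_0(p)=0$ and $\Pi(p)=z_0$.
\end{proof}

\subsection{Arbitrary compact sets and undecidability}

\begin{proof}[Proof of Theorem~\ref{universal}(1)]
Index the closed dyadic boxes of $[0,1]^d$ by the positive integers as follows. Put $I_1=[0,1]^d$. For $2^k\leq N<2^{k+1}$, let $I_{2N}$ and $I_{2N+1}$ be the lower and upper halves of $I_N$ in the coordinate direction $k+1$ modulo $d$.

Given a compact set $K\subseteq[0,1]^d$, put $\varepsilon_N=1$ if $I_N$ meets $K$, and $\varepsilon_N=0$ otherwise. Define
\[
\alpha_N=\sum_{i\geq0}2\varepsilon_{N+i}\,3^{-i-1}\in[0,1].
\]
Then $\alpha_N\geq2/3$ if $\varepsilon_N=1$, and $\alpha_N\leq1/3$ if $\varepsilon_N=0$. Also $\alpha_{N+1}=3\alpha_N-2\varepsilon_N$.

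We now define a relation $\mathcal R$ that does not depend on $K$. It consists of the pairs of points $(x,\alpha,\rho,\nu)$ and $(x',\alpha',\rho',\nu')$ of $[0,1]^d\times[0,1]^3$ related by one of the following moves, with $j\in\{0,1\}$.
\begin{itemize}
\item \emph{Read.} We require $\nu=1$ and $\alpha\geq2/3$, and we set
\[
x'=(x_2,\dots,x_d,2x_1-j),\quad\alpha'=\alpha,\quad\rho'=\rho,\quad\nu'=2^{-j}\rho .
\]
\item \emph{Shift.} We require $\nu\leq1/2$, and we set
\[
x'=x,\quad\alpha'=3\alpha-2j,\quad\rho'=\rho/2,\quad\nu'=2\nu .
\]
\end{itemize}
This is a finite union of compact rational polyhedra.

Suppose that the current point is $(\tilde x,\alpha_N,2^{-N},1)$. The only available move is a read, and it requires $\varepsilon_N=1$. A read with digit $j$ sets $\nu=2^{-N-j}$, so it is followed by exactly $N+j$ shifts. The digit in each shift is forced by the condition $\alpha'\in[0,1]$. After these shifts we reach a point of the form
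\[
(\tilde x',\alpha_{2N+j},2^{-(2N+j)},1).
\]

Start from $(x,\alpha_1,\frac12,1)$. By induction, when we reach the index $N$ the entry $\tilde x$ is the position of $x$ in $I_N$, rescaled to the unit cube and with cyclically permuted coordinates. Thus the condition $\tilde x'\in[0,1]^d$ says exactly that $x\in I_{2N+j}$.

It follows that a chain starts at $(x,\alpha_1,\frac12,1)$ if and only if there is an infinite nested sequence of boxes that all contain $x$ and all meet $K$. The diameters of these boxes tend to zero and $K$ is closed. So this happens if and only if $x\in K$.

Apply Proposition~\ref{chains} to $\mathcal R$, and write $\Pi=(\pi,\Psi,\Pi_\rho,\Pi_\nu)$. The theorem holds with
\[
\Phi=\Phi_0+(\Pi_\rho-\tfrac12)^2+(\Pi_\nu-1)^2
\]
and $\alpha=\alpha_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}(2)]
By \cite[Chapter 14]{Mi}, there is a fixed two-counter machine for which it is undecidable whether it halts from a given configuration. Encode the configuration with instruction number $i$ and counters $n_1,n_2$ by the point $(i,2^{-n_1},2^{-n_2})$.

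Incrementing a counter halves the corresponding coordinate, and decrementing it doubles that coordinate. A counter is zero when its coordinate equals $1$, and positive when its coordinate is at most $1/2$. So the transitions of the machine are described by a relation $\mathcal R$ that is a finite union of compact rational polyhedra, in which the halting instruction has no successor.

The code $z$ of a configuration belongs to $Z(\mathcal R)$ if and only if the machine does not halt from that configuration. By Proposition~\ref{chains}, the rational polynomial
\[
\Phi_0+|\Pi-z|^2
\]
is positive on $\bar S$ if and only if the machine halts. It remains to take $s_0$ large enough for both relations used in this subsection.
\end{proof}

\end{document}
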